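\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\sfE}{\mathsf{E}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A short proof of equidistribution in quasi-random groups]{A short proof of equidistribution for $(g,x,gx,xg)$ in quasi-random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Bergelson and Tao, made quantitative by Austin and by Tserunyan, says that for random elements $g,x$ of a $D$-quasi-random group, the only significant constraint on $(g,x,gx,xg)$ is that $gx$ and $xg$ are conjugate. This note gives a simpler proof, with error at most $\sqrt2\,D^{-1/4}+D^{-1/2}$. After one substitution, it needs only Gowers' inequality for convolutions and the Cauchy--Schwarz inequality.
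\end{abstract}

\maketitle

Throughout, $G$ is a compact group, functions are Borel, and integrals over $G$ and its powers are taken with respect to Haar probability measure. Write $\bbD$ for the closed unit disc in $\bbC$, and $\Phi$ for the $\sigma$-algebra of Borel subsets of $G$ that are unions of conjugacy classes. Conditioning on $\Phi$ is averaging over conjugates:
\begin{equation}\label{eq:cond}
\sfE(f\,|\,\Phi)(b)=\int f(aba^{-1})\,\d a=\int f(c^{-1}bc)\,\d c.
\end{equation}

For $D\geq1$, one calls $G$ \emph{$D$-quasi-random} when each of its non-trivial unitary representations has dimension at least $D$; the notion is due to Gowers~\cite{Gow08}. Our aim is a short proof of this estimate.

\begin{thm}\label{thm:main}
Let $G$ be $D$-quasi-random and let $f_1,f_2,f_3:G\to\bbD$. Then
\begin{multline}\label{eq:main}
\int\Big|\int f_1(x)f_2(gx)f_3(xg)\,\d x\\
-\Big(\int f_1\Big)\Big(\int\sfE(f_2\,|\,\Phi)\,\sfE(f_3\,|\,\Phi)\Big)\Big|\,\d g\ \leq\ \sqrt2\,D^{-1/4}+D^{-1/2}.
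\end{multline}
\end{thm}

For finite groups, Bergelson and Tao~\cite{BerTao14} showed by means of ultraproducts and idempotent ultrafilters that the left-hand side of~\eqref{eq:main} tends to $0$ as $D\to\infty$. Austin~\cite[Theorem 1]{Aus15} obtained the bound $4D^{-1/8}$ for all compact groups, and Tserunyan~\cite{Tse14} found a shorter argument whose current version gives $3D^{-1/4}$. The right-hand side of~\eqref{eq:main} is smaller than both.

Each of those two quantitative proofs relies on mixing for the action of $G$ on itself by conjugation, and so first develops a mixing estimate for general representations or actions. Austin also passes to a Cartesian square, where he needs a further estimate for tensor products. Tserunyan's proof, the simplest earlier one known to us, transfers mixing from translations to all measure-preserving actions, splits off the $\Phi$-measurable part of one function, and applies a van der Corput lemma.

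The proof below needs no mixing estimate for conjugation, no general actions, and no splitting along $\Phi$. It comes from writing
\begin{equation}\label{eq:sub}
(g,\ x,\ gx,\ xg)=\big((ac)^{-1},\ abc,\ c^{-1}bc,\ aba^{-1}\big).
\end{equation}
Every entry except $abc$ omits one of the three variables, and this alone allows us to replace $f_1(abc)$ by its mean. For fixed $b$, what remains is a convolution in $a$ and $c$, and its main term is the one in~\eqref{eq:main}.

The ingredients have precedents. Substitutions such as~\eqref{eq:sub} turn patterns in groups into triangles in graphs. Bergelson and Tao use the triangle removal lemma to count the triples $(x,xg,gx)$ in a dense set~\cite[Theorem 10]{BerTao14}, although they remark that they do not know how to reach their equidistribution theorem by such methods. Zorin-Kranich~\cite{Zor15} parametrizes corners so that the side length is the product of all the variables. The Cauchy--Schwarz step in Corollary~\ref{cor:abc} is the standard one for functions that omit a variable, as used by Babai, Nisan and Szegedy~\cite{BNS92} and, for products of matrices, by Raz~\cite{Raz00}. It takes the place of Tserunyan's van der Corput step, and leads to the same exponent.

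Quasi-randomness enters only through the next lemma, which is essentially due to Gowers~\cite[Lemma 3.2]{Gow08} (see also~\cite{BNP08}). For completeness we include its proof, following~\cite[Proposition 3]{BerTao14}.

\begin{lem}\label{lem:conv}
Let $G$ be $D$-quasi-random and let $F,\psi:G\to\bbC$ be bounded. Then
\[
\int\Big|\int F(st)\psi(t)\,\d t-\Big(\int F\Big)\Big(\int\psi\Big)\Big|\,\d s\leq D^{-1/2}\|F\|_2\|\psi\|_2.
\]
In particular, if $\phi$ and $\psi$ take values in $\bbD$, then
\begin{equation}\label{eq:conv}
\Big|\iint F(st)\phi(s)\psi(t)\,\d s\,\d t-\Big(\int F\Big)\Big(\int\phi\Big)\Big(\int\psi\Big)\Big|\leq D^{-1/2}\|F\|_2.
\end{equation}
\end{lem}

\begin{proof}
Subtracting its mean from $F$ preserves the left-hand side and does not increase $\|F\|_2$, so assume that $\int F=0$ and $\|F\|_2>0$. Define an operator on $L^2(G)$ by $K\psi(s):=\int F(st)\psi(t)\,\d t$. Since $\|K\psi\|_1\leq\|K\psi\|_2$, it is enough to show that $D\|K\|^2\leq\|F\|_2^2$.

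The operator $K$ is Hilbert--Schmidt, with $\operatorname{tr}K^\ast K=\|F\|_2^2$. Hence $\|K\|^2$ is an eigenvalue of $K^\ast K$, and its eigenspace is
\[
V=\{\psi\in L^2(G):\ \|K\psi\|_2=\|K\|\,\|\psi\|_2\}.
\]
Replacing $\psi(t)$ by $\psi(h^{-1}t)$ replaces $K\psi(s)$ by $K\psi(sh)$, so $G$ acts on $V$ by left translation. This representation is non-trivial, because $K$ annihilates the constants. Therefore $\dim V\geq D$, and $D\|K\|^2\leq\operatorname{tr}K^\ast K=\|F\|_2^2$.
\end{proof}

\begin{cor}\label{cor:abc}
Let $G$ be $D$-quasi-random, let $f:G\to\bbC$ be bounded with $\int f=0$ and $\|f\|_2\leq1$, and let $u,v,w:G^2\to\bbD$. Then
\[
\Big|\iiint f(abc)\,u(a,b)\,v(b,c)\,w(a,c)\,\d a\,\d b\,\d c\Big|\leq\sqrt2\,D^{-1/4}.
\]
\end{cor}

\begin{proof}
Call the integral $I$, and put $F_{a,a'}(t):=f(at)\ol{f(a't)}$. Apply Cauchy--Schwarz in $(b,c)$, expand the square, and use~\eqref{eq:conv} for each fixed $(a,a')$:
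\begin{align*}
|I|^2&\leq\iint\Big|\int f(abc)\,u(a,b)\,w(a,c)\,\d a\Big|^2\,\d b\,\d c\\
&=\iint\Big(\iint F_{a,a'}(bc)\cdot u(a,b)\ol{u(a',b)}\cdot w(a,c)\ol{w(a',c)}\,\d b\,\d c\Big)\,\d a\,\d a'\\
&\leq\iint\Big(\Big|\int F_{a,a'}\Big|+D^{-1/2}\|F_{a,a'}\|_2\Big)\,\d a\,\d a'.
\end{align*}
The first term contributes at most $D^{-1/2}$, by Lemma~\ref{lem:conv} with $F=f$ and $\psi(t)=\ol{f(a't)}$ for each fixed $a'$. So does the second, because $\iint\|F_{a,a'}\|_2^2\,\d a\,\d a'=\|f\|_2^4\leq1$.
\end{proof}

\begin{rmk}
A qualitative form of Corollary~\ref{cor:abc} is known in the language of corners. Given $\phi_0,\phi_1,\phi_2:G^2\to\bbD$, let
\[
\gamma(g):=\iint\phi_0(x,y)\phi_1(gx,y)\phi_2(gx,gy)\,\d x\,\d y.
\]
Substituting $(g,x,y)=(abc,(bc)^{-1},c^{-1})$ shows, by duality, that the corollary implies $\|\gamma-\int\gamma\|_1\leq\sqrt2\,D^{-1/4}$. That this norm tends to $0$ as $D\to\infty$ is the case $k=2$ of~\cite[Theorem 2.2]{Zor15}, which is proved there using a weak regularity lemma; see also~\cite{BRZ14,Aus16}. None of this is needed below.
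\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The substitution.}\quad Let $M:=\int\sfE(f_2\,|\,\Phi)\,\sfE(f_3\,|\,\Phi)$. Choose $f_0:G\to\bbD$ so that multiplying the expression inside the absolute value in~\eqref{eq:main} by $f_0(g)$ gives its modulus. The left-hand side of~\eqref{eq:main} then equals $\Lambda-(\int f_0)(\int f_1)M$, where
\[
\Lambda:=\iint f_0(g)f_1(x)f_2(gx)f_3(xg)\,\d x\,\d g.
\]
If $a,b,c$ are independent and uniform in $G$, then so are $g:=(ac)^{-1}$ and $x:=abc$, because $x$ is uniform for every fixed $(a,c)$. Thus~\eqref{eq:sub} gives
\[
\Lambda=\iiint f_1(abc)\,f_3(aba^{-1})\,f_2(c^{-1}bc)\,f_0\big((ac)^{-1}\big)\,\d a\,\d b\,\d c.
\]

\vspace{7pt}

\emph{Step 2: Replacing $f_1$ by its mean.}\quad The last three factors are $\bbD$-valued functions of $(a,b)$, $(b,c)$ and $(a,c)$ respectively, and $\|f_1-\int f_1\|_2\leq\|f_1\|_2\leq1$. By Corollary~\ref{cor:abc}, $\Lambda$ is within $\sqrt2\,D^{-1/4}$ of
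\begin{equation}\label{eq:last}
\Big(\int f_1\Big)\int\Big(\iint f_0\big((ac)^{-1}\big)\,f_3(aba^{-1})\,f_2(c^{-1}bc)\,\d a\,\d c\Big)\,\d b.
\end{equation}

\vspace{7pt}

\emph{Step 3: Replacing $f_0$ by its mean.}\quad For fixed $b$, apply~\eqref{eq:conv} in the variables $(a,c)$ with $F(t):=f_0(t^{-1})$. By~\eqref{eq:cond}, the inner double integral in~\eqref{eq:last} is within $D^{-1/2}$ of
\[
\Big(\int f_0\Big)\,\sfE(f_3\,|\,\Phi)(b)\,\sfE(f_2\,|\,\Phi)(b).
\]
Hence~\eqref{eq:last} is within $D^{-1/2}$ of $(\int f_0)(\int f_1)M$. Adding the two errors gives~\eqref{eq:main}.
\end{proof}

\end{document}
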